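\documentclass{article}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\fdd}{\overset{\textrm{f.d.d.}}\Rightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\RV}{\mathrm{RV}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{theorem}[defi]{Theorem}

\begin{document}
\title{Integrated trawl processes: all scaling limits and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behaviour of the integral of a trawl process, for an arbitrary homogeneous L\'evy basis and an arbitrary non-increasing integrable trawl function. We give necessary and sufficient conditions for convergence under a given norming, and we list all processes that occur as limits. Each limit is a sum of two independent terms, either of which may be absent. One is a stable L\'evy process. The other is a fractional Brownian motion, a stable Telecom process, or a straight line with a stable slope. In particular, the limit need not be stable. With a suitable centring, convergence of finite dimensional distributions always implies convergence in the Skorokhod $M_1$ topology, and in the uniform topology when the limit is continuous. For power law trawl functions the conditions become explicit and cover the boundaries between the known regimes.
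\end{abstract}

\medskip
\noindent\textup{2020} \textit{Mathematics Subject Classification}: Primary: 60F17, 60G51. Secondary: 60F05, 60G52, 60G18, 60G57.

\section{Introduction}

Trawl processes, introduced by Barndorff-Nielsen \cite{BN}, are obtained by moving a fixed set through an infinitely divisible noise. Given a homogeneous L\'evy basis $\Lambda$ on $\R^2$ and a non-increasing integrable function $g:[0,\infty)\to[0,\infty)$, one puts
\begin{equation}\label{e:X}
X_t=\Lambda(A_t),\qquad A_t=\{(x,y):\ x\le t,\ 0\le y<g(t-x)\}.
\end{equation}
The process $X$ is stationary. The type of its marginal law comes from $\Lambda$, and its memory comes from $g$. We study
\begin{equation}\label{e:Y}
Y_T(t)=\frac1{F_T}\int_0^{Tt}X_s\,ds,\qquad t\ge0,
\end{equation}
as $T\to\infty$. We ask for which $\Lambda$, $g$ and $F_T$ there is a non-trivial limit, what the limit can be, and in which topology it is attained.

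\subsection{Background}

Doukhan, Jakubowski, Lopes and Surgailis \cite{DJLS} found Gaussian and stable limits for trawl processes in discrete time. In continuous time, Talarczyk and Treszczotko \cite{TT} considered symmetric bases without a Gaussian part, and trawl functions with $|g'(u)|\sim Cu^{-2-\gamma}$, $0<\gamma<1$. Their main result \cite[Theorem 2.2]{TT} assumes that the L\'evy exponent grows like $|\theta|^\alpha$, where $1+\gamma<\alpha<2$, and that the large jumps have a finite moment of some order greater than $1+\gamma$. It states that, with $F_T=T^{1-\gamma/\alpha}$, the processes $Y_T$ converge in the space of continuous functions to an $\alpha$-stable process with dependent increments. This limit is the Telecom process of traffic modelling, see \cite{KT}. Under other assumptions they obtained stable L\'evy processes as limits of finite dimensional distributions. Pakkanen, Passeggeri, Sauri and Veraart \cite{PPSV} proved related theorems for sums of discretely sampled trawl processes, without assuming symmetry.

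The closest work is the recent paper of Grahovac and Miki\'c \cite{GM} on mixed moving averages. This class contains both trawl processes and the supOU processes studied in \cite{GLT}. For trawl processes, \cite{GM} removes the symmetry assumption, allows regularly varying $g$ and weakens the moment conditions of \cite{TT}. It gives sufficient conditions, in regimes separated by strict inequalities between the indices of the model, and it does not address functional convergence. For the infinite source Poisson model, which corresponds to a compound Poisson basis with positive jumps, $M_1$ convergence to a stable L\'evy process goes back to Resnick and van den Berg \cite{RB}.

\subsection{Description of the results}

We make no assumption on $\Lambda$ or $g$ beyond those in the definition \eqref{e:X}.
\begin{itemize}
\item Theorem \ref{T1} lists the possible limits and shows that the convergence is always functional. By Proposition \ref{P:all}, every process on the list occurs. Besides the known limits, the list contains non-stable sums of two stable processes, and random lines whose slope may have any index of stability.
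\item Theorem \ref{T2} gives necessary and sufficient conditions for convergence. Regular variation is a conclusion here, not a standing hypothesis.
\item Theorem \ref{T3} shows that, for a regularly varying norming of index different from $1$, convergence of the single variable $Y_T(1)$ already implies the functional limit theorem.
\item Theorem \ref{T4} makes the conditions explicit in the setting of \cite{TT}. For example, the moment assumption of \cite[Theorem 2.2]{TT} can be replaced by
\[
\nu(\{|z|>x\})=o\big(x^{-\alpha/(\alpha-\gamma)}\big),\qquad x\to\infty,
\]
where $\nu$ is the L\'evy measure of $\Lambda$, and this condition is also necessary.
\end{itemize}
We consider only the monotone trawls \eqref{e:X}, not the general kernels of \cite{GM}.

Our main tool is a two-variable version of the canonical measures used in the classical theory of triangular arrays \cite[Chapter XVII]{F}. Regular variation of the norming is obtained as in Lamperti \cite{L}. The use of monotone pieces to prove $M_1$ tightness follows \cite{AT,RB}. A sum of a L\'evy process and a long memory process has appeared before as a boundary case in another model, that of Sly and Heyde \cite{SH}.

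Section \ref{S:res} contains the statements. Section \ref{S:proofs} first reduces the problem to weak convergence of finite measures and then proves the theorems.

\medskip\noindent
\textbf{Notation.} The letters $c,C$ stand for positive constants that may vary. We write $\fdd$ for convergence of finite dimensional distributions and $\RV(a)$ for the functions regularly varying at infinity with index $a$. Potter's bounds, Karamata's theorem, the monotone density theorem and asymptotic inverses are used as in \cite[Chapter 1]{BGT}. Stable laws are non-degenerate, may be shifted, and include Gaussian laws.

\section{Results}\label{S:res}

Let $\E e^{i\theta\Lambda(B)}=e^{-|B|\psi(\theta)}$, where $|B|$ is the Lebesgue measure of $B$ and
\[
\psi(\theta)=-ib\theta+\tfrac12\sigma^2\theta^2+\int_\R\big(1-e^{i\theta z}+i\theta z\ind_{\{|z|\le1\}}\big)\nu(dz).
\]
We exclude the deterministic case $\sigma=0$, $\nu=0$. The function $g:[0,\infty)\to[0,\infty)$ is non-increasing and right-continuous, with $0<\int_0^\infty g<\infty$. A \emph{norming} is any positive measurable function $T\mapsto F_T$.

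\begin{defi}
We say that $Y_T$ \emph{converges} if there are deterministic functions $b_T$ such that $Y_T-b_T\fdd Z$ as $T\to\infty$, where $Z(t)$ is non-constant for some $t$.
\end{defi}

Let $\pi$ be the finite measure on $(0,\infty)$ with $\pi((u,\infty))=g(u)$. Put $\nu^+(x)=\nu((x,\infty))$, $\nu^-(x)=\nu((-\infty,-x))$, $\bar\nu=\nu^++\nu^-$, and
\begin{align*}
G(T)&=\int_T^\infty g(u)\,du, & \Phi(\lambda)&=\sigma^2\lambda^2+\int_\R(\lambda^2z^2\wedge1)\,\nu(dz),\\
\rho_T^\pm(x)&=\int_{(0,T]}\nu^\pm(x/u)\,\pi(du), & s_T&=T\int_{(0,T]}\Phi(u/F_T)\,\pi(du).
\end{align*}
We also write $\bar\rho_T=\rho_T^++\rho_T^-$, and we call $\nu^\pm$ the \emph{L\'evy tails} of $\nu$.

Next we define the limits with dependent increments. Let
\[
f(t,r,u)=\big|[r,r+u]\cap[0,t]\big|,
\]
and let $\xi$ be an $\alpha$-stable random variable. If $0<\gamma<1$, $1+\gamma<\alpha\le2$ and $\E\xi=0$, put
\[
R_{\gamma,\xi}(t)=\int_{\R\times(0,\infty)}f(t,r,u)\,M(dr,du),
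\]
where $M$ is a L\'evy basis with control measure $\gamma(1+\gamma)u^{-2-\gamma}dr\,du$ that has the law of $\xi$ on sets of unit measure. This process is self-similar with index $1-\gamma/\alpha$. It is a fractional Brownian motion for $\alpha=2$ and a Telecom process for $\alpha<2$. For $\gamma=0$ and any $\alpha\in(0,2]$ put $R_{0,\xi}(t)=t\xi$. All these processes have continuous versions. For $\gamma>0$ this follows from Kolmogorov's criterion, because $\alpha(1-\gamma/\alpha)>1$.

\begin{theorem}\label{T1}
Suppose that $Y_T$ converges. Then $F\in\RV(H)$ for some $H\ge1/2$. Moreover, there are constants $d_T$, equal to $0$ if $\Lambda$ is symmetric, such that for every $\tau>0$
\begin{equation}\label{e:main}
\big(Y_T(t)-d_Tt\big)_{t\in[0,\tau]}\Rightarrow S+R\qquad\text{in $D([0,\tau])$ with the $M_1$ topology.}
\end{equation}
The processes $S$ and $R$ are independent, and:
\begin{itemize}
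\item[(i)] $S$ is a $(1/H)$-stable L\'evy process or a deterministic drift;
\item[(ii)] $R=0$, or $R=R_{\gamma,\xi}$ with $\xi$ $\alpha$-stable and $\gamma=\alpha(1-H)$, where either $1/2<H<1$ and $1/H<\alpha\le2$, or $H=1$ and $0<\alpha\le2$.
\end{itemize}
If $S$ has no jumps, then \eqref{e:main} holds in $C([0,\tau])$. Otherwise it fails in the $J_1$ topology. If $H<1$, then $\E|X_0|<\infty$ and one may take $d_T=\E Y_T(1)$, in which case the limit is centred.
\end{theorem}

Two centrings that both give convergence of $Y_T(1)$ differ by a convergent quantity. Hence Theorem \ref{T1} turns the finite dimensional results of \cite{TT}, and those of \cite{GM} for the processes \eqref{e:X}, into functional ones.

\begin{theorem}\label{T2}
$Y_T$ converges if and only if $F\in\RV(H)$ for some $H\ge1/2$ and the following two conditions hold.
\begin{itemize}
\item[\textup{(C1)}] The limit $\ell=\lim_{T\to\infty}G(T)\Phi(T/F_T)$ exists and is finite. If $\ell>0$, then $\Phi\in\RV(\alpha)$ for some $\alpha\in(0,2]$ and, when $\alpha<2$, the limit $q=\lim_{x\downarrow0}\nu^+(x)/\bar\nu(x)$ exists.
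\item[\textup{(C2)}] If $H>1/2$, the limits $s_\pm=\lim_{T\to\infty}T\rho_T^\pm(F_T)$ exist and are finite, and $\ell+s_++s_->0$. If $H=1/2$, the limit $s=\lim_{T\to\infty}s_T$ exists in $(0,\infty)$.
\end{itemize}
Up to a drift, the limit in \eqref{e:main} is then as follows. If $\ell=0$, then $R=0$. If $\ell>0$, then $G\in\RV(-\gamma)$ with $\gamma=\alpha(1-H)$, and $R=R_{\gamma,\xi}$. Here $\xi$ is $N(0,\ell)$ if $\alpha=2$. If $\alpha<2$, it has L\'evy tails $\ell_\pm x^{-\alpha}$, where
\[
\ell_+=q(1-\alpha/2)\ell,\qquad \ell_-=(1-q)(1-\alpha/2)\ell.
\]
We set $\ell_\pm=0$ if $\ell=0$ or $\alpha=2$. If $H=1/2$, then $\ell=0$ and $S$ is a Brownian motion with variance $s$ at time $1$. If $H>1/2$, then $S$ has no Gaussian part and has L\'evy tails
\[
(s_\pm-\kappa\ell_\pm)\,x^{-1/H},
\]
where $\kappa=\gamma(1+\gamma)/(\alpha-1-\gamma)$ if $\ell>0$ and $H<1$, and $\kappa=0$ otherwise.
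\end{theorem}

\begin{theorem}\label{T3}
Let $F\in\RV(H)$ with $H\ne1$. If $Y_T(1)-b_T$ converges in law to a non-constant random variable for some constants $b_T$, then $Y_T$ converges, and so \eqref{e:main} holds.
\end{theorem}

\begin{rem}
Regular variation of $F$ cannot be dropped here. For a Gaussian basis, $\int_0^TX_sds$ is always Gaussian, but its variance is not regularly varying if $g(u)=u^{-3/2}(10+\sin\log u)$ for $u\ge1$. Our proof excludes $H=1$ because a Cauchy process and a line with Cauchy slope have the same one-dimensional distributions.
\end{rem}

We now specialise to the range of \cite{TT}. No smoothness of $g$ is needed.

\begin{theorem}\label{T4}
Let $g\in\RV(-p)$, where $p=1+\gamma$ and $0<\gamma<1$, and let $F\in\RV(H)$.
\begin{itemize}
\item[(i)] If $H<1/p$, then $Y_T$ does not converge.
\item[(ii)] If $H>1/p$, then $Y_T$ converges if and only if the limits required below exist, are finite, and are not all zero:
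\begin{itemize}
\item[(a)] $c_\pm=\lim_{T}T\int_{\{\pm z>1\}}g(F_T/|z|)\,\nu(dz)$;
\item[(b)] when $H=1-\gamma/2$, also $\ell=\lim_TG(T)\Phi(T/F_T)$;
\item[(c)] when $H<1-\gamma/2$, also $\ell_\pm=\lim_TG(T)\nu^\pm(F_T/T)$, and in this case $\sigma$ must be $0$.
\end{itemize}
Then $S$ has L\'evy tails $c_\pm x^{-1/H}$. The process $R$ is $0$ if $H>1-\gamma/2$, and otherwise it is as in Theorem \ref{T2} with $\alpha=\gamma/(1-H)$.
\item[(iii)] If $H=1/p$ and $g(u)\sim C_gu^{-p}$, then $Y_T$ converges if and only if $\sigma=0$ and the limits
\[
m_\pm=\lim_{T\to\infty}\frac T{F_T^p}\int_{\{F_T/T<\pm z\le F_T\}}|z|^p\,\nu(dz)
\]
exist, are finite, and are not both zero. Then $R=0$ and $S$ has L\'evy tails $C_gm_\pm x^{-p}$.
\end{itemize}
\end{theorem}

\begin{rem}\label{R:Br}
In case (ii), suppose that $T\nu^\pm(F_T)\to c_\pm'<\infty$. Then (a) holds with $c_\pm=c_\pm'\int u^{1/H}\pi(du)$. This is Breiman's lemma \cite{Br}: the integral in (a) equals $\int\nu^\pm(1\vee F_T/u)\,\pi(du)$, and Potter's bounds give dominated convergence because $1/H<p$. Conversely, $c_+=c_-=0$ implies $T\bar\nu(F_T)\to0$, because for large $T$ the two integrals in (a) add up to at least $g(u_0)\bar\nu(F_T/u_0)$, for any fixed $u_0>0$. For positive limits the converse of Breiman's lemma can fail \cite{JMRS}. This is why (a) involves $g$.
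\end{rem}

The next statement follows at once from Theorem \ref{T4} and Remark \ref{R:Br}.

\begin{cor}\label{C}
Let $g(u)\sim C_gu^{-p}$, where $p=1+\gamma\in(1,2)$.
\begin{itemize}
\item[(a)] Let $p<\alpha<2$, $H=1-\gamma/\alpha$ and $F_T=T^H$. Then \eqref{e:main} holds in $C([0,\tau])$, with a non-deterministic limit, if and only if $\sigma=0$, the functions $x^\alpha\nu^\pm(x)$ have finite limits as $x\downarrow0$, not both zero, and
\begin{equation}\label{e:sharp}
\lim_{x\to\infty}x^{1/H}\bar\nu(x)=0.
\end{equation}
The limit is then a Telecom process. If \eqref{e:sharp} is replaced by the condition that $x^{1/H}\nu^\pm(x)$ have finite limits at infinity, not both zero, then an independent $(1/H)$-stable L\'evy process is added, and the limit is not stable.
\item[(b)] With $F_T=T^{1/p}$, $Y_T$ converges if and only if $\sigma=0$ and $\int|z|^p\nu(dz)<\infty$.
\item[(c)] If $\Lambda$ is $p$-stable, then $Y_T$ converges with $F_T=(T\log T)^{1/p}$.
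\end{itemize}
\end{cor}

Parts (a) and (b) are the sharp forms of Theorems 2.2 and 2.6 of \cite{TT}. Part (c) extends Theorem 2.11 there. The norming in (c) is the one used in the proof of that theorem, although its statement in the 2019 preprint reads $T^{1/p}\log T$.

\begin{prop}\label{P:all}
Every non-deterministic process $S+R$ allowed by Theorem \ref{T1} is, up to a drift, the limit in \eqref{e:main} for some $\Lambda$, $g$ and $F$.
\end{prop}

\section{Proofs}\label{S:proofs}

\subsection{General scheme}

For $0<y<g(0)$ let $u(y)=\sup\{v:g(v)>y\}$. Then $(x,y)\in A_t$ exactly when $x\le t<x+u(y)$, and $u(\cdot)$ maps Lebesgue measure to $\pi$. We may therefore regard $\Lambda$ as a basis on $\R\times(0,\infty)$ with control measure $dr\,\pi(du)$, and
\[
X_t=\Lambda(\{(r,u):r\le t<r+u\}),\qquad \int_0^tX_s\,ds=\int f(t,r,u)\,\Lambda(dr,du).
\]
The second formula is Fubini's theorem, as in \cite[Lemma 3.1]{TT}. It is applied in $L^2$ to the Gaussian part and the jumps of size at most $1$. Only finitely many larger jumps affect a bounded time interval. We call a jump $z$ at $(r,u)$ a \emph{session} with start $r$, length $u$ and height $z$.

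Put $\lambda_T=T/F_T$ and $\pi_T(B)=T\pi(TB)$. Passing to $Y_T$ divides starts and lengths by $T$ and multiplies heights by $\lambda_T$. We describe a rescaled session by its length $u$ and its \emph{size} $w=\lambda_Tz(u\wedge1)$. Let
\[
\chi(w)=(w\wedge1)\vee(-1),\qquad E=[0,\infty]\times\R.
\]
Define a measure $Q_T$ on $E$ by
\begin{equation}\label{e:Q}
\int\varphi\,dQ_T=\int(u\vee1)\Big[\sigma^2\lambda_T^2(u\wedge1)^2\varphi(u,0)+\int\chi(w)^2\varphi(u,w)\,\nu(dz)\Big]\pi_T(du),
\end{equation}
where $w=\lambda_Tz(u\wedge1)$. It is finite, and $Q_T(u\le1)=s_T$. For a finite measure $Q$ on $E$ write
\[
\widehat Q(du,dw)=\frac{Q(du,dw)}{(u\vee1)\chi(w)^2},\qquad u<\infty,\ w\ne0.
\]
The rescaled sessions $(r,u,w)$ form a Poisson process with intensity $dr\,\widehat Q_T(du,dw)$.

For a step function $a=\sum_ja_j\ind_{[0,t_j]}$ put
\[
\bar a=\int a,\qquad k_a(r,u)=\frac1{u\wedge1}\int_r^{r+u}a(v)\,dv,\qquad k_a(r,0)=a(r).
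\]
Let $e(w,k)=(1-e^{iwk}+i\chi(w)k)/\chi(w)^2$ for $w\ne0$, and $e(0,k)=k^2/2$. Define
\[
J_a(u,w)=\frac1{u\vee1}\int_\R e\big(w,k_a(r,u)\big)\,dr\quad(u<\infty),\qquad J_a(\infty,w)=e(w,\bar a).
\]

\begin{lem}\label{L:char}
The function $J_a$ is bounded and continuous on $E$. With
\[
d_T=\int(u\vee1)\Big[b\lambda_T(u\wedge1)+\int\big(\chi(w)-w\ind_{\{|z|\le1\}}\big)\nu(dz)\Big]\pi_T(du)
\]
and $\widetilde Y_T(t)=Y_T(t)-d_Tt$, we have
\begin{equation}\label{e:char}
\E\exp\Big(i\sum_ja_j\widetilde Y_T(t_j)\Big)=\exp\Big(-\int J_a\,dQ_T\Big).
\end{equation}
\end{lem}

\begin{proof}
The function $e$ is continuous, it is bounded when $k$ is bounded, and $e(w,0)=0$. Let $\tau=\max_jt_j$. The kernel $k_a$ is bounded and vanishes unless $-u\le r\le\tau$. As $u\to0$ it tends to $a(r)$ for almost every $r$. For $u\ge\tau\vee1$ it equals $\bar a$ when $\tau-u\le r\le0$. These facts give the first claim.

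The characteristic exponent of $\sum_ja_jY_T(t_j)$ is
\[
\iint\psi\big(\lambda_T(u\wedge1)k_a(r,u)\big)\,dr\,\pi_T(du).
\]
Insert the formula for $\psi$, replace $w\ind_{\{|z|\le1\}}$ by $\chi(w)$, and use $\int k_a(r,u)\,dr=(u\vee1)\bar a$. This gives \eqref{e:char}. The integral defining $d_T$ converges, because $\pi$ is finite with a finite mean and $|\chi(w)-w|\le w^2$.
\end{proof}

For any finite measure $Q$ on $E$, the exponent $\int J_a\,dQ$ has the L\'evy--Khintchine form and defines a process $Z_Q$. Its Gaussian part comes from $\{w=0\}$. Its L\'evy measure is that of sessions with intensity $dr\,\widehat Q(du,dw)$, together with lines $t\mapsto wt$ with intensity $\chi(w)^{-2}Q(\{\infty\},dw)$. A session of length $0$ is a jump $w$ at time $r$. Thus $Q$ restricted to $\{u=0\}$ gives a L\'evy process. By Lemma \ref{L:char}, weak convergence $Q_T\to Q$ implies $\widetilde Y_T\fdd Z_Q$. We now prove the converse.

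\begin{lem}\label{L:comp}
If $Y_{T_n}(1)-b_n$ is tight for some constants $b_n$, then the sequence $Q_{T_n}$ is bounded and tight.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, there is $\delta\in(0,1)$ such that $\int\operatorname{Re}J_{\theta\ind_{[0,1]}}\,dQ_{T_n}\le\varepsilon$ for all $n$ and all $0\le\theta\le\delta$. Average this over $\theta$. We have $1-y^{-1}\sin y\ge c(y^2\wedge1)$, and $k_{\ind_{[0,1]}}(r,u)\ge1/2$ on an $r$-interval of length $u\vee1$. Therefore
\[
\int\frac{\delta^2w^2\wedge1}{\chi(w)^2}\,dQ_{T_n}\le C\varepsilon.
\]
The integrand, read as $\delta^2$ at $w=0$, is at least $\delta^2$ everywhere and equals $1$ for $|w|\ge1/\delta$.
\end{proof}

On $\{u>0\}$ we may use the rescaled height $z=w/(u\wedge1)$ as a coordinate. Let $Q^\flat(du,dz)$ be the measure $\chi(z)^2\chi(w)^{-2}Q$ written in these coordinates, the ratio being $(u\wedge1)^{-2}$ at $w=0$. For $t>0$ put
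\[
K_t^Q(dz)=\int_{(t,\infty]}\frac{u-t}{u\vee1}\,Q^\flat(du,dz),
\]
where the fraction is $1$ at $u=\infty$. Let $M_t^Q=\chi(z)^{-2}K_t^Q$ on $\{z\neq0\}$. This is the intensity of the heights of the sessions, and lines, that cover $[0,t]$.

The map $Q\mapsto K_t^Q$ is weakly continuous, since the integral of a bounded continuous function against $K_t^Q$ is the integral of such a function against $Q$. By \eqref{e:Q},
\begin{equation}\label{e:KT}
K_t^{Q_T}=G(tT)\,N_{\lambda_T},\qquad\text{where }N_\lambda(dz)=\sigma^2\lambda^2\delta_0(dz)+\chi(z)^2\nu(dz/\lambda).
\end{equation}
The total mass of $N_\lambda$ is $\Phi(\lambda)$.

\begin{lem}\label{L:uniq}
\textup{(i)} The measures $K_t^Q$, $t>0$, determine $Q$ on $\{u>0\}$.

\textup{(ii)} The law of $Z_Q$, up to addition of a deterministic function, determines $Q$.
\end{lem}

\begin{proof}
(i) The function $t\mapsto K_t^Q(B)$ tends to $Q^\flat(\{\infty\}\times B)$ at infinity. Its second derivative in the sense of distributions is $(u\vee1)^{-1}Q^\flat(du,B)$.

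(ii) We have $\int f(t,r,u)^2dr=2\int_0^t(t-v)(u-v)_+dv$. So the Gaussian part of $Z_Q(t)$ has variance
\begin{equation}\label{e:V}
V(t)=t\,Q(\{(0,0)\})+2\int_0^t(t-v)K_v^Q(\{0\})\,dv,
\end{equation}
and $V$ determines $K_t^Q(\{0\})$. Next consider the increments of $Z_Q$ over the three thirds of $[0,t]$. A session contributes three equal non-zero increments exactly when it covers $[0,t]$. Hence the L\'evy measure of this vector, restricted to the diagonal, is the image of $M_t^Q$ under $z\mapsto(tz/3)(1,1,1)$. Thus $K_t^Q$ is determined, and by (i) so is $Q$ on $\{u>0\}$. The rest of $Q$ is read off from the L\'evy--Khintchine triplet of $Z_Q(1)$.
\end{proof}

\begin{prop}\label{P:red}
$Y_T$ converges if and only if $Q_T$ converges weakly to a finite measure $Q\ne0$. In that case $\widetilde Y_T\fdd Z_Q$, and $Z_Q(t)$ is non-constant for every $t>0$.
\end{prop}

\begin{proof}
Suppose that $Y_T-b_T\fdd Z$. By Lemma \ref{L:comp}, every sequence $T_n\to\infty$ has a subsequence along which $Q_T$ converges to some $Q$. Then $Z_Q$ has the law of $Z$ up to a deterministic function. By Lemma \ref{L:uniq}, $Q$ does not depend on the subsequence. Finally, for $t>0$ the Gaussian part and the L\'evy measure of $Z_Q(t)$ both vanish only if $Q=0$.
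\end{proof}

\subsection{Auxiliary estimates and identities}

The function $\Phi$ is non-decreasing and $\Phi(\lambda)/\lambda^2$ is non-increasing. Moreover,
\begin{equation}\label{e:Phi}
\bar\nu(1/\lambda)\le\Phi(\lambda)=\sigma^2\lambda^2+2\lambda^2\int_0^{1/\lambda}y\,\bar\nu(y)\,dy.
\end{equation}
If $\lambda_T\to\infty$ is regularly varying, then $\lambda_{n+1}/\lambda_n\to1$. So if the ratio of a monotone function to a regularly varying one converges along $\lambda_T$, it converges along all $\lambda\to\infty$. The same applies to $F_T$. We use this without further comment.

The next lemma is the known description of small time domains of attraction for L\'evy processes, see \cite{MM}. We include its proof.

\begin{lem}\label{L:N}
\textup{(i)} Let $\Phi\in\RV(\alpha)$ with $0<\alpha\le2$, and if $\alpha<2$ let $\nu^+(x)/\bar\nu(x)\to q$ as $x\downarrow0$. Then $N_\lambda/\Phi(\lambda)$ converges weakly, as $\lambda\to\infty$, to a probability measure $N$. If $\alpha=2$, then $N=\delta_0$. If $\alpha<2$, then $\sigma=0$ and $N=\chi^2\nu_\alpha$, where $\nu_\alpha$ has L\'evy tails $q(1-\alpha/2)x^{-\alpha}$ and $(1-q)(1-\alpha/2)x^{-\alpha}$.

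\textup{(ii)} If $\lambda_T\to\infty$ is regularly varying and $N_{\lambda_T}/\Phi(\lambda_T)$ converges weakly, then the assumptions of \textup{(i)} hold.
\end{lem}

\begin{proof}
If $\Phi\in\RV(\alpha)$, then \eqref{e:Phi} and the monotone density theorem give
\begin{equation}\label{e:md}
\bar\nu(1/\lambda)/\Phi(\lambda)\to1-\alpha/2,
\end{equation}
and $\sigma=0$ if $\alpha<2$. In (i) the tails $\nu^\pm(x/\lambda)/\Phi(\lambda)$ therefore converge to those stated. Since the total masses of $N_\lambda/\Phi(\lambda)$ and $N$ both equal $1$, (i) follows.

For (ii), let $N$ be the limit. For every $x>0$,
\[
\frac{\Phi(x\lambda_T)}{\Phi(\lambda_T)}\to\int\frac{x^2z^2\wedge1}{\chi(z)^2}\,N(dz)\in(0,\infty).
\]
Since $\Phi(c\lambda)/\Phi(\lambda)$ lies between $1$ and $c^2$, the same limit holds along all $\lambda\to\infty$. So $\Phi\in\RV(\alpha)$ with $0\le\alpha\le2$. The integral tends to $0$ as $x\to0$, so $\alpha>0$. By \eqref{e:md}, $N$ has no atoms outside $0$. Hence $\nu^+(1/\lambda_T)/\Phi(\lambda_T)$ converges. With \eqref{e:md}, this gives the existence of $q$ when $\alpha<2$.
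\end{proof}

Finally, a change of variables gives two identities. For $t>0$ and $y=F_{tT}/F_T$,
\begin{align}
tT\rho_{tT}^\pm(F_{tT})&=t\,\widehat Q_T\big(u\le t,\ \pm w(u\vee1)>y\big),\label{e:id1}\\
s_{tT}&=t\int_{\{u\le t\}}\frac{\big(w(u\vee1)/y\big)^2\wedge1}{(u\vee1)\chi(w)^2}\,dQ_T.\label{e:id2}
\end{align}
The last integrand is bounded and extends continuously to $w=0$.

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\textbf{Step 1. Sufficiency and identification of the limit.}
Let $F\in\RV(H)$ with $H\ge1/2$. Assume (C1), and assume that the limits in (C2) exist and are finite. We do not yet require any of them to be positive.

\emph{Long sessions.} If $\ell=0$, then $G(tT)\Phi(\lambda_T)\le C_tG(tT)\Phi(\lambda_{tT})\to0$. If $\ell>0$, then $\lambda_T\to\infty$, because $G(T)\to0$. Thus $H\le1$, and $G(T)\sim\ell/\Phi(\lambda_T)$ belongs to $\RV(-\gamma)$ with $\gamma=\alpha(1-H)$. By \eqref{e:KT} and Lemma \ref{L:N}, for every $t>0$,
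\begin{equation}\label{e:Klim}
K_t^{Q_T}\to t^{-\gamma}\ell N,
\end{equation}
where the right-hand side is read as $0$ if $\ell=0$.

\emph{Compactness.} On $\{u>1\}$ the $w$-marginal of $Q_T$ is at most $2K_{1/2}^{Q_T}$. By \eqref{e:Klim} it is bounded and tight as $T\to\infty$.

On $\{u\le1\}$ the total mass is $s_T$. If $H=1/2$, it is bounded by assumption. Let $H>1/2$. Separating the heights with $u|z|\le F_T$ from the others gives
\[
\Phi(u/F_{2T})\le(F_T/F_{2T})^2\,\Phi(u/F_T)+\bar\nu(F_T/u).
\]
Therefore
\[
s_{2T}\le2(F_T/F_{2T})^2s_T+2T\bar\rho_T(F_T)+2Tg(T)\Phi(\lambda_{2T}).
\]
The second term is bounded by assumption. The third is bounded by \eqref{e:Klim}, since $Tg(T)\le2G(T/2)$. Also $2(F_T/F_{2T})^2\to2^{1-2H}<1$, and $s_T$ is locally bounded for large $T$. Iteration shows that $s_T$ is bounded for large $T$.

In both cases, if $t\ge1$, $x>t^H$ and $T$ is large, then
\[
Q_T(u\le1,\,|w|>x)=T\bar\rho_T(xF_T)\le T\bar\rho_{tT}(F_{tT})\le s_{tT}/t\le C/t.
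\]
So $Q_T$ is relatively compact as $T\to\infty$. Let $Q$ be a subsequential limit.

\emph{The measure $Q$ on $\{u>0\}$.} By \eqref{e:Klim}, $K_t^Q=t^{-\gamma}\ell N$. We recover $Q$ as in Lemma \ref{L:uniq}(i).
\begin{itemize}
\item If $\ell=0$, then $Q(u>0)=0$.
\item If $\ell>0$ and $H=1$, then $Q$ equals $\delta_\infty\otimes\ell N$ on $\{u>0\}$. This gives the line $t\xi$.
\item If $\ell>0$ and $H<1$, then $Q(u=\infty)=0$ and
\[
(u\vee1)^{-1}Q^\flat(du,dz)=\gamma(1+\gamma)u^{-2-\gamma}du\;\ell N(dz).
\]
It follows that $Q(0<u\le1)=\ell\gamma(1+\gamma)\int_0^1u^{\alpha-2-\gamma}du$. This must be finite, so $\alpha>1+\gamma$, that is, $\alpha>1/H$. This part of $Q$ gives $R_{\gamma,\xi}$ plus a drift.
\end{itemize}
In particular, $\ell>0$ forces $H>1/2$. In all cases $Q(u=t)=0$ for $0<t<\infty$.

\emph{The measure $Q$ on $\{u=0\}$.} Let $\nu_0=\widehat Q(\{0\},\cdot)$ and $\sigma_0^2=Q(\{(0,0)\})$.

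If $H=1/2$, then $Q(u>0)=0$. Passing to the limit in \eqref{e:id2} gives $s=\sigma_0^2+\int(w^2\wedge t)\,\nu_0(dw)$ for all $t>0$. Hence $\sigma_0^2=s$ and $\nu_0=0$.

If $H>1/2$, then \eqref{e:id2} and the boundedness of $s_T$ give $t^{1-2H}\sigma_0^2\le C$ for all $t>0$. So $\sigma_0=0$. For all but countably many $t$ we may pass to the limit in \eqref{e:id1}, obtaining
\[
s_\pm=t\,\nu_0^\pm(t^H)+t\,\widehat Q\big(0<u\le t,\ \pm w(u\vee1)>t^H\big).
\]
The last term is zero unless $\ell>0$ and $H<1$. In that case $\alpha H=\alpha-\gamma$, so it equals
\[
t\int_0^t\ell_\pm\,(u/t^H)^\alpha\,\gamma(1+\gamma)u^{-2-\gamma}du=\kappa\ell_\pm.
\]
Thus $\nu_0^\pm(x)=(s_\pm-\kappa\ell_\pm)x^{-1/H}$.

We have shown that $Q$ does not depend on the subsequence. So $Q_T\to Q$, and $Z_Q=S+R$ as described in Theorem \ref{T2}, with all drifts included in $S$. Moreover, $Q\ne0$ exactly when the positivity requirement in (C2) holds. By Proposition \ref{P:red}, the conditions are sufficient.

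\medskip\noindent
\textbf{Step 2. Necessity.}
Let $Y_T$ converge, so that $Q_T\to Q\ne0$. We have $Y_T(t)=(F_{tT}/F_T)Y_{tT}(1)$. After centring, both $Y_T(t)$ and $Y_{tT}(1)$ have non-constant limits. By the convergence of types theorem, $F_{tT}/F_T$ has a limit in $(0,\infty)$ for each $t>0$. Hence $F\in\RV(H)$ for some $H$. Since $\Phi(y)\ge\Phi(1)(y^2\wedge1)$, for large $T$ we have
\[
cT(F_T^{-2}\wedge1)\le s_T\le Q_T(E)\le C.
\]
Therefore $H\ge1/2$.

By \eqref{e:KT}, $G(T)N_{\lambda_T}\to K_1^Q$. Taking total masses, we see that $\ell$ exists. If $\ell>0$, then $\lambda_T\to\infty$, and Lemma \ref{L:N}(ii) gives the rest of (C1).

Choose $t>0$ such that $Q$ does not charge $\{u=t\}$ or $\{u\le t,\ |w|(u\vee1)=t^H\}$. The right-hand sides of \eqref{e:id1} and \eqref{e:id2} then converge as $T\to\infty$, so the limits in (C2) exist. Their positivity follows from Step 1, since $Q\ne0$. This proves Theorem \ref{T2}, and Theorem \ref{T1} in the sense of finite dimensional distributions.

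\medskip\noindent
\textbf{Step 3. Tightness.}
Fix $\tau>0$ and let $T$ run through a sequence tending to infinity. Along it, $Q_T$ is tight and $Q_T(E)\le C_0$.

For a path $x$ on $[0,\tau]$ let $\omega(x,h)$ be its modulus of continuity. Let $\omega'(x,h)$ be the largest of three numbers: the oscillation of $x$ on $[0,h]$, its oscillation on $[\tau-h,\tau]$, and
\[
\sup\big\{\operatorname{dist}\big(x(t),[x(t_1),x(t_2)]\big):\ t_1<t<t_2\le t_1+h\big\}.
\]
A sequence of processes is $M_1$ tight if their supremum norms are tight and $\omega'(\cdot,h)\to0$ in probability as $h\to0$, uniformly along the sequence \cite[Theorem 12.12.3]{W}. Note that $\omega'(x+y,h)\le\omega'(x,h)+\omega(y,h)$.

Fix $\delta,h\in(0,1)$ and write $k_t(r,u)=f(t,r,u)/(u\wedge1)$. Let $W$ be the centred random measure on $\R\times(0,\infty)$ made of the Gaussian part and the compensated sessions with $|w|\le\delta$. Here a session has weight $w$, and the Gaussian part has variance measure $dr\,Q_T(du,\{0\})/(u\vee1)$. By the L\'evy--It\^o decomposition and the definition of $d_T$,
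\[
\widetilde Y_T(t)=U(t)+U'(t)+B(t)+B'(t)-\beta_Tt,\qquad |\beta_T|\le C_0/\delta.
\]
The terms $U(t)$ and $U'(t)$ are the integrals of $k_t$ against $W$ over $\{u\le1\}$ and $\{u>1\}$. The terms $B(t)$ and $B'(t)$ are the sums of $wk_t(r,u)$ over the sessions with $|w|>\delta$ that have $u\le\sqrt h$ and $u>\sqrt h$, respectively. The processes $U'$, $B$ and $B'$ are continuous, as is clear from their descriptions below. Hence so is $U$.

\emph{The term $U$.} We write it as an average of martingales. For $u\le1$,
\[
k_t(r,u)=\int_0^1\ind_{\{0<r+vu\le t\}}\,dv.
\]
For each $v\in[0,1]$ the process
\[
L_v(t)=W(\{(r,u):u\le1,\ 0<r+vu\le t\})
\]
is a centred L\'evy process whose law does not depend on $v$. At time $t$ its variance is at most $C_0t$ and its fourth cumulant is at most $C_0\delta^2t$. Moreover, $U(t)$ is the $L^2$ limit of the averages $n^{-1}\sum_{j=1}^nL_{j/n}(t)$. Apply Minkowski's inequality, Fatou's lemma and Doob's inequality on finite sets of times, and then use continuity. For every $t_0>0$ this gives
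\[
\E\sup_{t\le t_0}|U(t)|^4\le(4/3)^4\,\E L_0(t_0)^4\le C(t_0^2+\delta^2t_0).
\]
Since $U$ has stationary increments, dividing $[0,\tau]$ into intervals of length $h$ yields
\begin{equation}\label{e:U}
\PP\big(\omega(U,h)>3\varepsilon\big)\le C\varepsilon^{-4}(h+\delta^2),
\end{equation}
where $C$ depends only on $\tau$ and $C_0$.

\emph{The term $U'$.} We have $U'(t)=\int_0^tW(\{u>1,\ r\le v<r+u\})\,dv$, and the integrand has variance at most $C_0$. By the Cauchy--Schwarz inequality, $\E\,\omega(U',h)^2\le C_0\tau h$ and $\E\sup_{t\le\tau}U'(t)^2\le C_0\tau^2$.

\emph{The term $B'$.} Let $\Sigma$ be the sum of $|w|$ over the sessions with $|w|>\delta$ that meet $[0,\tau]$. Their expected number is at most $(1+\tau)C_0/\delta^2$. For $x\ge1$, the expected number of those with $|w|>x$ is at most $(1+\tau)Q_T(|w|>x)$. So $\Sigma$ is tight for fixed $\delta$. Each summand of $B'$ has slope at most $|w|/\sqrt h$ in absolute value, whence $\omega(B',h)\le\sqrt h\,\Sigma$. Also $|B|+|B'|\le(1\vee\tau)\Sigma$ on $[0,\tau]$.

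\emph{The term $B$.} The starts of its sessions form a Poisson process of rate at most $C_0/\delta^2$. With probability at least $1-C\delta^{-4}\sqrt h$, no two starts in $[-1,\tau]$ are within $2\sqrt h$ of each other, and none is within $2\sqrt h$ of $0$ or $\tau$. On this event $B$ is monotone on every interval of length $h$, and constant on $[0,h]$ and $[\tau-h,\tau]$. So $\omega'(B,h)=0$.

These bounds show that the supremum norms of $\widetilde Y_T$ are tight, and that
\[
\limsup_{h\to0}\,\sup_T\,\PP\big(\omega'(\widetilde Y_T,h)>6\varepsilon\big)\le C\varepsilon^{-4}\delta^2.
\]
As $\delta$ is arbitrary, $\widetilde Y_T$ is $M_1$ tight. Its finite dimensional distributions converge to those of the stochastically continuous process $S+R$, so \eqref{e:main} follows.

If $S$ has no jumps, then $Q(u=0,\,w\ne0)=0$. In this case
\[
\limsup_T\PP\big(B\not\equiv0\text{ on }[0,\tau]\big)\le(1+\tau)\,\delta^{-2}\,Q\big(u\le\sqrt h,\ |w|\ge\delta\big),
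\]
and the right-hand side tends to $0$ as $h\to0$. The same estimates then give tightness in $C([0,\tau])$. If $S$ has jumps, then so does $S+R$. Convergence in $J_1$ is then impossible, because $C([0,\tau])$ is closed in that topology.

\medskip\noindent
\textbf{Step 4. Centring by the mean.}
Let $H<1$ and fix $\beta\in(1,1/H)$. By Potter's bounds, $F_{y^\beta T}\le yF_T$ for all large $y$ and $T$. Hence $T\bar\rho_{y^\beta T}(yF_T)\le Cy^{-\beta}$. Let $x\geq2$ be large. Taking $y=x$ gives $Q_T(u\le1,\,|w|>x)\le Cx^{-\beta}$. Taking $y=2^jx$, $j\ge0$, gives
\[
Q_T\big(2^j<u\le2^{j+1},\ |w|>x\big)\le C\,2^{j+1}(2^jx)^{-\beta}.
\]
Summing over $j$, we get $Q_T(|w|>x)\le Cx^{-\beta}$ uniformly in large $T$. So $\int_{\{|z|>1\}}|z|\,\nu(dz)<\infty$, and
\[
\E\widetilde Y_T(1)=\int\frac{w-\chi(w)}{\chi(w)^2}\,dQ_T\to\E Z_Q(1).
\]
This completes the proof of Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T3}}

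Let $\zeta$ be the limit of $Y_T(1)-b_T$. By Lemma \ref{L:comp}, $Q_T$ is relatively compact. For any subsequential limit $Q$, the variable $Z_Q(t)$ has the law of $t^H\zeta$ up to a shift. In particular $Q\neq0$. The Gaussian variance $V(t)$ and the L\'evy measure $n_t$ of $Z_Q(t)$ are the same for all such $Q$, and
\begin{equation}\label{e:nt}
n_t((t^H,\infty))=n_1((1,\infty)),\qquad t>0.
\end{equation}
By \eqref{e:V}, $K_t^Q(\{0\})$ does not depend on $Q$. We show that $M_t^Q$ does not either.

Let $\varphi$ be smooth with compact support in $\R\setminus\{0\}$. Then
\[
\int\varphi\big(zf(t,r,u)\big)\,dr=|t-u|\,\varphi\big(z(u\wedge t)\big)+2\int_0^{u\wedge t}\varphi(zv)\,dv.
\]
As a function of $t$, this has second derivative $(u-t)_+z^2\varphi''(tz)$. A line of slope $z$ contributes $\varphi(tz)$ to $\int\varphi\,dn_t$, and the part $\{u=0\}$ contributes a linear function of $t$. Taking second differences in $t$ and using Fubini's theorem, we obtain
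\[
\frac{d^2}{dt^2}\int\varphi\,dn_t=\int z^2\varphi''(tz)\,M_t^Q(dz),\qquad t>0.
\]
Let $Q'$ be another subsequential limit. Then $z^2(M_t^Q-M_t^{Q'})$ has an affine density on $(0,\infty)$. Both measures are finite on $(1,\infty)$, so $M_t^Q-M_t^{Q'}=Az^{-2}dz$ on $(0,\infty)$ for a constant $A$.

Suppose that $A\neq0$ for some $t$. By symmetry between $Q$ and $Q'$, assume $A>0$. Then $M_t^Q((y,\infty))\ge A/y$ for all $y>0$. By \eqref{e:KT}, $K_v^Q=c(v)K_t^Q$ for all $v>0$, where $c$ is convex and non-increasing with $c(t)=1$. Write $c(v)=c_\infty+\int(u-v)_+\pi_0(du)$. As in Lemma \ref{L:uniq}(i), the sessions of positive length have intensity $dr\,\pi_0(du)M_t^Q(dz)$, and the lines have intensity $c_\infty M_t^Q$. Since $\int f(v,r,u)\,dr=uv$, for all $v,x>0$ we get
\[
n_v((x,\infty))\ge\frac Ax\Big(c_\infty v+\int uv\,\pi_0(du)\Big)\ge\frac{Av}x.
\]
With \eqref{e:nt} this gives $n_1((1,\infty))\ge Av^{1-H}$ for all $v>0$, which is impossible when $H\ne1$. So $A=0$. The negative half-line is treated in the same way.

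Thus $K_t^Q=K_t^{Q'}$ for all $t$, and $Q=Q'$ on $\{u>0\}$ by Lemma \ref{L:uniq}(i). Comparing $V(1)$ and $n_1$ gives $Q=Q'$ on $\{u=0\}$. Proposition \ref{P:red} completes the proof. \qed

\subsection{Proof of Theorem \ref{T4}}

By Karamata's theorem, $G(T)\sim Tg(T)/\gamma$. When $H<1$, an asymptotic inverse of $T\mapsto\lambda_T$ provides a function $\Phi_0$ with
\[
\Phi_0\in\RV\big(\gamma/(1-H)\big),\qquad\Phi_0(\lambda_T)\sim1/G(T).
\]
We may take $\Phi_0$ and $1/\Phi_0$ locally bounded on $[1,\infty)$.

\medskip\noindent
\textbf{Case (i).} If $\sigma>0$, then $G(T)\Phi(\lambda_T)\ge\sigma^2G(T)\lambda_T^2\to\infty$. If $\bar\nu(z_0)>0$ for some $z_0>0$, then
\[
s_T\ge T\bar\rho_T(F_T)\ge\bar\nu(z_0)\,T\big(g(F_T/z_0)-g(T)\big)\to\infty.
\]
In either case $Q_T$ is unbounded, so $Y_T$ does not converge.

\medskip\noindent
\textbf{Case (ii).} We first examine (C1). If $H>1-\gamma/2$, it holds with $\ell=0$, because $G(T)(1\vee\lambda_T^2)\to0$. Otherwise put $\alpha=\gamma/(1-H)\in(p,2]$. The limit $\ell$ exists exactly when $\Phi/\Phi_0$ converges. For $\alpha=2$ this is all that (C1) requires, which gives (b). For $\alpha<2$, by \eqref{e:Phi}, Karamata's theorem and Lemma \ref{L:N}, condition (C1) holds exactly when $\sigma=0$ and $\nu^\pm(1/\lambda)/\Phi_0(\lambda)$ converge. This is (c).

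Now assume (C1). Let $\nu_1$ and $\nu_2$ be the restrictions of $\nu$ to $\{|z|\le1\}$ and $\{|z|>1\}$. The contribution of $\nu_2$ to $T\rho_T^\pm(F_T)$ is
\[
T\int_{\{\pm z>1\}}g(F_T/|z|)\,\nu(dz)+O(Tg(T)),
\]
and $Tg(T)\to0$. The contribution of $\nu_1$ is
\[
I^\pm(T)=\int_{(0,1]}\nu_1^\pm\big(1/(\lambda_Tu)\big)\,\pi_T(du).
\]
It remains to show that $I^\pm(T)\to\kappa\ell_\pm$. Indeed, (C2) is then equivalent to (a) together with the positivity requirement, and $c_\pm=s_\pm-\kappa\ell_\pm$.

If $H>1-\gamma/2$, Chebyshev's inequality and Karamata's theorem give
\[
I^\pm(T)\le C\lambda_T^2\int_{(0,1]}u^2\pi_T(du)\le C\lambda_T^2G(T)\to0.
\]
If $H\le1-\gamma/2$, then $\nu_1^\pm(1/y)=(\ell_\pm+o(1))\Phi_0(y)$ as $y\to\infty$, and $\nu_1^\pm(1/y)=0$ for $y\le1$. So
\[
G(T)\,\nu_1^\pm\big(1/(\lambda_Tu)\big)\to\ell_\pm u^\alpha
\]
locally uniformly on $(0,1]$. By Potter's bounds the left-hand side is at most $Cu^{\alpha'}$, for any fixed $\alpha'\in(p,\alpha)$. The measures $\pi_T/G(T)$ converge vaguely on $(0,\infty)$ to $\gamma(1+\gamma)u^{-2-\gamma}du$. By Karamata's theorem,
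\[
\limsup_T\frac1{G(T)}\int_{(0,\varepsilon]}u^{\alpha'}\pi_T(du)\le C\varepsilon^{\alpha'-p}.
\]
Hence $I^\pm(T)\to\kappa\ell_\pm$.

\medskip\noindent
\textbf{Case (iii).} Put $\tilde g(u)=u^pg(u)$. This function is bounded, $\tilde g(0+)=0$ and $\tilde g(\infty)=C_g$. Let $\mu_T^\pm$ be the image under $z\mapsto|z|/F_T$ of the measure $TF_T^{-p}|z|^p\nu(dz)$ restricted to $\{\pm z>F_T/T\}$. Then $m_\pm=\lim_T\mu_T^\pm([0,1])$ whenever either side exists.

We begin with two observations. First, if $\ell=0$, then for each $x>0$
\begin{equation}\label{e:mu}
x^p\,T\rho_T^\pm(xF_T)=\int\tilde g(x/y)\,\mu_T^\pm(dy)+o(1).
\end{equation}
Indeed, after division by $x^p$ the left-hand side and the integral on the right are
\[
T\int_{\{\pm z>0\}}\big(g(xF_T/|z|)-g(T)\big)_+\nu(dz)\quad\text{and}\quad T\int_{\{\pm z>F_T/T\}}g(xF_T/|z|)\,\nu(dz).
\]
They differ by at most $Tg((x\wedge1)T)\,\bar\nu((x\wedge1)/\lambda_T)\le C_xG(T)\Phi(\lambda_T)$. Secondly, for $y_0>0$,
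\begin{equation}\label{e:mutail}
\int_{(y_0,\infty)}\tilde g(x/y)\,\mu_T^\pm(dy)\le x^pg(0)\,T\bar\nu(y_0F_T).
\end{equation}

\emph{Sufficiency.} Let $D_T=\{F_T/T<|z|\le F_T\}$. By assumption,
\[
\int_{D_T}|z|^p\nu(dz)\sim(m_++m_-)F_T^p/T,
\]
and the right-hand side is slowly varying. So for each $t>1$ the integral over $D_{tT}\setminus D_{T/t}$ is $o(F_T^p/T)$. For a large fixed $t$, this set eventually contains every $z$ with $|z|$ within a factor $4$ of $F_T/T$ or of $F_T$. Let $F^\leftarrow$ be an asymptotic inverse of $F$. It follows that
\[
\nu(\{y<|z|\le2y\})=
\begin{cases}o(\Phi_0(1/y)),&y\to0,\\ o(1/F^\leftarrow(y)),&y\to\infty.\end{cases}
\]
Both $\Phi_0$ and $F^\leftarrow$ belong to $\RV(p)$. Summing over dyadic intervals with Potter's bounds gives the same estimates for $\bar\nu(y)$.

Since $\sigma=0$ and $p<2$, formula \eqref{e:Phi} now gives $\Phi=o(\Phi_0)$. So (C1) holds with $\ell=0$. Also $T\bar\nu(y_0F_T)\to0$ for every $y_0>0$. Hence $\mu_T^\pm((y_0,1])\to0$, and the right-hand side of \eqref{e:mutail} tends to $0$. Take $x=1$ in \eqref{e:mu} and let $y_0\to0$. We obtain $T\rho_T^\pm(F_T)\to C_gm_\pm$, and Theorem \ref{T2} applies.

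\emph{Necessity.} Let $Y_T$ converge. If $\ell>0$, then $\alpha=\gamma/(1-H)=1/H$, which Theorem \ref{T1} excludes. So $\ell=0$. Since $G(T)\lambda_T^2\to\infty$, this forces $\sigma=0$. The limit $Q$ is concentrated on $\{u=0\}$, and therefore $T\rho_T^\pm(xF_T)\to s_\pm x^{-p}$ for all $x>0$. By \eqref{e:mu},
\[
\int\tilde g(x/y)\,\mu_T^\pm(dy)\to s_\pm.
\]
Taking $x$ large, we see that $\limsup_T\mu_T^\pm([0,y_0])\le2s_\pm/C_g$ for every $y_0$. Fix $u_0>0$ with $g(u_0)>0$. The inequality $\bar\rho_T(u_0y_0F_T)\ge(g(u_0)-g(T))\,\bar\nu(y_0F_T)$ gives $\limsup_TT\bar\nu(y_0F_T)\le Cy_0^{-p}$.

Let $\mu$ be a vague subsequential limit of $\mu_T^\pm$ on $[0,\infty)$. By the last two bounds and \eqref{e:mutail}, $\mu$ is finite and
\[
\int_{[0,\infty)}\tilde g(x/y)\,\mu(dy)=s_\pm
\]
for all but countably many $x$. Letting $x\to\infty$ and then $x\to0$ gives $C_g\mu([0,\infty))=s_\pm=C_g\mu(\{0\})$. So $\mu=(s_\pm/C_g)\delta_0$, and $m_\pm=s_\pm/C_g$ exist. By (C2), they are not both zero. \qed

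\subsection{Proof of Proposition \ref{P:all}}

If $R=0$, take $g=\ind_{[0,1)}$ and $F_T=T^H$, and let $\Lambda$ have the law of $S(1)$ on sets of unit measure. Theorem \ref{T2} applies with $\ell=0$.

Now let $R=R_{\gamma,\xi}$. Choose $\sigma$ and the restriction of $\nu$ to $\{|z|\le1\}$ to be those of $\xi$. It remains to choose $g$, $F$ and the restriction $\nu_2$ of $\nu$ to $\{|z|>1\}$. Let $c'_\pm\ge0$ be constants.

If $H<1$, take $g(u)=\gamma(1+u)^{-1-\gamma}$, $F_T=T^H$ and $\nu_2^\pm(x)=c'_\pm x^{-1/H}$ for $x\ge1$. By Theorem \ref{T4}(ii) and Remark \ref{R:Br}, the limit is $S+R$ for a suitable choice of $c'_\pm$.

If $H=1$, take
\[
g(u)=\frac1{u\log u\,(\log\log u)^2},\qquad \nu_2^\pm(x)=\frac{c'_\pm}{x(\log\log x)^{1/\alpha}}\qquad(u,x\ge20),
\]
with both functions constant to the left of $20$. Let $\lambda_T=(\log\log T)^{1/\alpha}$ for large $T$. Then $G(T)=\lambda_T^{-\alpha}$, so (C1) holds and gives the required $\xi$.

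The jumps with $|z|\le1$ contribute at most $C\lambda_T^2Tg(T)\to0$ to $T\bar\rho_T(F_T)$. For the large jumps, $T\nu_2^\pm(F_T/u)/u\to c'_\pm$ uniformly in $20\le u\le\sqrt{F_T}$. These values of $u$ therefore contribute $c'_\pm\int u\,\pi(du)+o(1)$. For $u>\sqrt{F_T}$ the density of $\pi$ is at most $Cu^{-2}/(\log T\,(\log\log T)^2)$. Substituting $y=F_T/u$, we bound the remaining contribution by
\[
\frac{C\lambda_T}{\log T\,(\log\log T)^2}\int_0^{\sqrt{F_T}}\bar\nu_2(y)\,dy\le\frac C{(\log\log T)^2}\to0.
\]
So (C2) holds with $s_\pm=c'_\pm\int u\,\pi(du)$, and these two numbers can be prescribed arbitrarily. \qed

\end{document}
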